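\documentclass[11pt,twoside]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{introclass}{Theorem \ref{thm:class}}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cone}{\mathcal C}
\DeclareMathOperator{\tr}{tr}

\title{Lagrangian tori in hyperk\"ahler fourfolds via Hodge theory}
\author{Claude}
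\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short Hodge-theoretic proof of the theorem of Greb, Lehn and Rollenske that a Lagrangian torus in a hyperk\"ahler fourfold is a fibre of a holomorphic Lagrangian fibration. The proof treats projective and non-projective fourfolds together and does not use the minimal model program.
\end{abstract}

\subjclass[2020]{53C26, 14J42, 14D06, 32J27.}
\keywords{hyperk\"ahler manifold, Lagrangian fibration, Hodge--Riemann relations}
\maketitle

\section{Introduction}

Let $X$ be a hyperk\"ahler manifold: $X$ is compact, K\"ahler and simply connected, and its holomorphic two-forms are the multiples of one symplectic form $\sigma$. Matsushita showed that the smooth fibres of any non-trivial fibration of $X$ are Lagrangian tori \cite{Mat99}. Beauville asked about the converse \cite[Sect.~1.6]{Bea11}.

\begin{question}
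Does every Lagrangian torus $L\subset X$ occur as a fibre of a Lagrangian fibration on $X$?
\end{question}

For fourfolds, Greb, Lehn and Rollenske proved that it does, with a holomorphic fibration \cite[Thm.~5.1]{GLR14}, and the same is now known in all dimensions. The existing proofs have three parts.
\begin{enumerate}
\item The non-projective case is \cite[Thm.~4.1]{GLR13}, which rests on the study of algebraic reductions in \cite{COP}. A shorter argument, giving an almost holomorphic fibration, is due to Amerik and Campana \cite{AC13}.
\item For projective $X$ one first constructs an almost holomorphic fibration. In dimension four, Amerik \cite{Ame12} and Greb--Lehn--Rollenske \cite{GLR14} analyse how deformations of $L$ meet, and then apply a theorem on meromorphic fibrations from \cite{AC08} or \cite{GLR13}. Hwang and Weiss \cite{HW} handle all dimensions using the theory of finite groups.
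\item To make the fibration holomorphic one runs a minimal model program. One then returns to $X$, either through the factorisation into Mukai flops of Wierzba and Wi\'sniewski \cite{WW}, as in \cite{GLR14}, or through the geometry of symplectic contractions, as in Matsushita's paper \cite{Mat14}.
\end{enumerate}
Part (i) is also an input to the recent proof of the hyperk\"ahler SYZ conjecture by Engel and Mauri \cite{EM}.

Here we replace all three parts, in dimension four, by a single argument that uses none of these results. The idea is to compute the cohomology class of $L$ before any fibration is available.

\begin{introclass}
Let $L$ be a Lagrangian torus in a hyperk\"ahler fourfold $X$. Then $[L]=\ell^2$ for a class $\ell\in H^{1,1}(X,\R)$ that is isotropic for the Beauville--Bogomolov form and restricts to zero on $L$.
\end{introclass}

The reason is that $[L]^2=0$ is the equality case of an inequality coming from the Hodge--Riemann relations. Next, consider a smooth model of the compactified family of deformations of $L$, with its evaluation map:
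\[
\xymatrix{Y\ar[r]^{\epsilon}\ar[d]_{\pi}&X\\ B.}
\]
One application of the Hodge index theorem to $\epsilon^*\ell$ shows that $\epsilon$ is bimeromorphic. The same application controls the exceptional divisors of $\epsilon$, so that $\pi$ descends to $X$.

\begin{intromain}
Every Lagrangian torus in a hyperk\"ahler fourfold $X$ is a fibre of a holomorphic Lagrangian fibration $X\to B$.
\end{intromain}

Besides general K\"ahler geometry, the proof uses three foundational facts about hyperk\"ahler manifolds: the Beauville--Fujiki relation, Huybrechts' theorem that the positive cone is pseudoeffective, and the unobstructedness of Lagrangian submanifolds. They are stated in Section~\ref{sec:prelim}. Unlike the methods of \cite{HW,Mat14}, ours is specific to dimension four.

\subsection*{Acknowledgements}
The set-up of Section~\ref{sect:deform}, and the plan of studying the evaluation map, come from \cite[Sect.~3]{GLR13}. The importance of a class that is trivial on $L$ is clear from \cite{GLR13,HW}. The splitting of $H^4(X)$ into $\mathrm{Sym}^2H^2(X)$ and its orthogonal complement has been applied to Lagrangian planes by Hassett and Tschinkel \cite{HT} and, together with the Hodge--Riemann relations, to Lagrangian coverings by Voisin \cite{Voi20}. Section~\ref{sec:fibration} adapts the classical negativity lemma, Zariski's lemma on fibres, and the usual proof that movable classes have non-negative Beauville--Bogomolov square, cf.~\cite{Bou04}.

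\section{Preliminaries and notation}\label{sec:prelim}

From now on $X$ is a hyperk\"ahler fourfold, $\omega$ is a K\"ahler class on $X$, and $L\subset X$ is a Lagrangian torus. We often denote a closed form or a divisor and its cohomology class by the same letter. The support of a cycle $Z$ is written $|Z|$.

\subsection{Lagrangian fibrations}

\begin{defin}
An irreducible surface in $X$ is \emph{Lagrangian} if $\sigma$ vanishes on its smooth locus. A surjective holomorphic map from $X$ to a normal complex space is a \emph{Lagrangian fibration} if each fibre is a connected union of Lagrangian surfaces.
\end{defin}

\subsection{The Beauville--Bogomolov form}
By \cite{Bea83,Fuj87}, there is a non-degenerate symmetric bilinear form $q$ on $H^2(X,\R)$ which, after scaling by a positive real number, satisfies
\begin{equation}\label{eq:fujiki}
\int_X\alpha_1\alpha_2\alpha_3\alpha_4=q(\alpha_1,\alpha_2)q(\alpha_3,\alpha_4)+q(\alpha_1,\alpha_3)q(\alpha_2,\alpha_4)+q(\alpha_1,\alpha_4)q(\alpha_2,\alpha_3).
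\end{equation}
We write $q(\alpha)=q(\alpha,\alpha)$. The classes $\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$ are orthogonal and have the same positive square. If $P$ is the plane they span, then $P^\perp=H^{1,1}(X,\R)$. On this space $q$ has signature $(1,b_2(X)-3)$, and $q(\omega)>0$. Consequently, the closed positive cone
\[
\cone=\{\alpha\in H^{1,1}(X,\R)\mid q(\alpha)\ge0,\ q(\alpha,\omega)\ge0\}
\]
is self-dual, and non-zero classes $v,w\in H^{1,1}(X,\R)$ satisfy
\begin{equation}\label{eq:lorentz}
q(v)\ge0,\quad q(w)\ge0,\quad q(v,w)=0\quad\Longrightarrow\quad w\in\R v\ \text{ and }\ q(v)=0.
\end{equation}
The deepest result that we quote is the statement behind Huybrechts' projectivity criterion.

\begin{theo}[{\cite[Prop.~1]{Huy03}}]\label{thm:huy}
Every class in the interior of $\cone$ is represented by a closed positive $(1,1)$-current.
\end{theo}

\subsection{The Hodge index theorem}
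Let $\kappa_1,\kappa_2$ be K\"ahler classes on a compact connected fourfold $Y$. The mixed Hodge index theorem says that the form $\int_Yxy\kappa_1\kappa_2$ on $H^{1,1}(Y,\R)$ has signature $(1,h^{1,1}(Y)-1)$; see \cite{DN}. We use it as follows.

\begin{lem}\label{lem:index}
Let $\kappa$ be a K\"ahler form on $Y$, and let $h$ be a smooth closed semipositive $(1,1)$-form with $h^3=0$ and $\int_Yh^2\kappa^2>0$. Then the form
\[
Q(x,y)=\int_Yxyh\kappa
\]
is negative semidefinite on $h^\perp=\{x\in H^{1,1}(Y,\R)\mid Q(h,x)=0\}$.
\end{lem}

\begin{proof}
Since $h$ is a limit of K\"ahler classes, there is no plane on which $Q$ is positive definite. We have $Q(h,h)=0$ and $Q(h,\kappa)>0$. For $x\in h^\perp$, the Gram determinant of $x$ and $h+\delta\kappa$ is $2\delta\,Q(x,x)Q(h,\kappa)+O(\delta^2)$. If $Q(x,x)$ were positive, these two classes would span a positive definite plane for small $\delta>0$.
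\end{proof}

\subsection{Deformations of the torus}\label{sect:deform}
By a theorem of Ran and Voisin \cite{Ran92,Voi92}, the Douady space of $X$ is smooth at the point given by any Lagrangian submanifold.

\begin{lem}\label{lem:local}
There are an open set $U\subset X$, a ball $V\subset\C^2$ centred at $0$, and a proper holomorphic submersion $p\colon U\to V$ whose fibres $L_t=p^{-1}(t)$ are tori, with $L_0=L$. In particular, $[L]^2=0$.
\end{lem}

\begin{proof}
The form $\sigma$ identifies $N_{L/X}$ with $\Omega^1_L\cong\mathcal O_L^{\oplus2}$. Thus the Douady space is a smooth surface near $L$, and $H^0(L,N_{L/X})\otimes\mathcal O_L\to N_{L/X}$ is an isomorphism. So the map from the universal family to $X$ is a local isomorphism along $L$. Being injective on $L$, it is an open embedding over a small ball $V$. Finally, small deformations of a complex torus are complex tori.
\end{proof}

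To compactify this family we use the Barlet space $\mathfrak B$ of effective two-dimensional cycles in $X$ \cite{Bar75}. On this reduced complex space the class of a cycle is locally constant and its support varies continuously, and the incidence set in $\mathfrak B\times X$ is analytic. As $X$ is compact K\"ahler, the irreducible components of $\mathfrak B$ are compact \cite{Fuj78,Lie78}, and their normalisations are K\"ahler spaces \cite{Var89,BV89}.

\begin{lem}\label{lem:family}
There are a connected normal compact K\"ahler surface $B$ containing $V$ as an open subset, a family of cycles $(L_b)_{b\in B}$ of class $[L]$ extending $(L_t)_{t\in V}$, a connected compact K\"ahler manifold $Y$ of dimension four, and surjective holomorphic maps $\pi\colon Y\to B$ and $\epsilon\colon Y\to X$ with the following properties.
\begin{enumerate}
\item The map $b\mapsto L_b$ has finite fibres. If $t\in V$ and $L_t\subset|L_b|$, then $b=t$.
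\item The map $\epsilon$ restricts to an isomorphism $\pi^{-1}(V)\to U$, under which $\pi$ becomes $p$.
\item For every $b\in B$, the fibre $\pi^{-1}(b)$ is connected and $\epsilon(\pi^{-1}(b))=|L_b|$.
\end{enumerate}
\end{lem}

\begin{proof}
A cycle close to $L_t$ is supported in $U$. Since $V$ is a ball, the cycle is a sum of fibres of $p$. Since its class is $[L]$, it is a single fibre $L_s$, with $s$ close to $t$. So the holomorphic map $V\to\mathfrak B$ is a homeomorphism onto an open subset, and is therefore the normalisation of that subset. Let $B$ be the connected component of the normalisation of $\mathfrak B$ that contains $V$. If $L_t\subset|L_b|$, then $L_b-L_t$ is effective of volume zero, so $L_b=L_t$ and $b=t$. Normalisation being finite, we obtain (i).

Let $G=\{(b,x)\in B\times X\mid x\in|L_b|\}$. The projection $G\to B$ is open by continuity of supports, so every irreducible component of $G$ maps onto $B$. Over $V$, the set $G$ is the graph of $p$, which is smooth and connected. Hence $G$ is irreducible. Let $Y\to G$ be a resolution by blow-ups that is an isomorphism over the smooth locus, and let $\pi$ and $\epsilon$ be the two projections. Then $Y$ is K\"ahler, (ii) holds, and $\epsilon(\pi^{-1}(b))=|L_b|$. The image of $\epsilon$ is analytic and contains $U$, so it is $X$. The fibres of $\pi$ over $V$ are connected and $B$ is normal, so all fibres are connected by Stein factorisation.
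\end{proof}

\section{The class of a Lagrangian torus}\label{sec:class}

In this section we only need the local fibration of Lemma~\ref{lem:local}. Define a $q$-self-adjoint endomorphism $\Phi$ of $H^2(X,\R)$ by
\[
q(\Phi\alpha,\beta)=\int_L\alpha\beta .
\]
As $L$ is Lagrangian, $\Phi$ vanishes on $P$, and hence takes values in $P^\perp=H^{1,1}(X,\R)$. Note also that $q(\Phi\omega,\omega)>0$.

\begin{lem}\label{lem:perron}
The endomorphism $\Phi$ maps $\cone$ into itself and has an eigenvector $v\in\cone$. All its eigenvalues are real.
\end{lem}

\begin{proof}
Let $\alpha$ be an interior point of $\cone$. By Theorem~\ref{thm:huy}, it contains a positive current $\theta+dd^c\phi$, with $\theta$ smooth and $\phi$ quasi-plurisubharmonic. By Fubini's theorem, $\phi|_{L_t}\not\equiv-\infty$ for almost all $t\in V$, and for such $t$ the current restricts to a positive current on $L_t$. Averaging over the translations of the torus $L_t$, we see that $\alpha|_{L_t}$ is represented by a constant semipositive form. Given a second interior point $\beta$, we choose $t$ suitable for both classes and get
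\[
q(\Phi\alpha,\beta)=\int_{L_t}\alpha\beta\ge0.
\]
Since $\cone$ is self-dual, $\Phi(\cone)\subset\cone$.

The eigenvector is found as in the Perron--Frobenius theorem. The map $\alpha\mapsto(\alpha+\Phi\alpha)/q(\alpha+\Phi\alpha,\omega)$ sends the compact convex set $\{\alpha\in\cone\mid q(\alpha,\omega)=1\}$ to itself, and so has a fixed point $v$ by Brouwer's theorem.

The hyperplane $v^\perp\subset H^{1,1}(X,\R)$ is $\Phi$-invariant. If $q(v)>0$, it is a negative definite complement of $\R v$. If $q(v)=0$, the successive quotients of the invariant flag $0\subset\R v\subset v^\perp\subset H^{1,1}(X,\R)$ are two lines and the negative definite space $v^\perp/\R v$. A self-adjoint endomorphism of a definite space has real eigenvalues, so the last claim follows in both cases.
\end{proof}

\begin{theo}\label{thm:class}
There is a non-zero class $\ell\in\cone$ such that $q(\ell)=0$, $[L]=\ell^2$ in $H^4(X,\R)$, and $\ell|_L=0$ in $H^2(L,\R)$.
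\end{theo}

\begin{proof}
We first write down the component of $[L]$ in $\mathrm{Sym}^2H^2(X,\R)$. Put $m=b_2(X)$ and
\[
\tau=\frac{\tr\Phi}{m+2},\qquad\Psi=\tfrac12(\Phi-\tau\,\mathrm{id}),
\]
so that $\tr\Psi=\tau$. Complete $\operatorname{Re}\sigma$, $\operatorname{Im}\sigma$ to an orthogonal basis $e_1,\dots,e_m$ of $H^2(X,\R)$, and set
\[
\gamma=\sum_{i=1}^m\frac{\Psi(e_i)\,e_i}{q(e_i)}\in H^4(X,\R).
\]
The first two terms add up to a multiple of $\sigma\bar\sigma$, and the others are products of $(1,1)$-classes. So $\gamma$ is of type $(2,2)$. By \eqref{eq:fujiki}, all $\alpha,\beta\in H^2(X,\R)$ satisfy
\[
\int_X\gamma\alpha\beta=(\tr\Psi)\,q(\alpha,\beta)+2q(\Psi\alpha,\beta)=q(\Phi\alpha,\beta)=\int_L\alpha\beta .
\]
Thus the real $(2,2)$-class $\rho=[L]-\gamma$ is orthogonal to all products $\alpha\beta$. In particular $\rho\gamma=0$, and $\rho\omega=0$ by Poincar\'e duality. So $\rho$ is primitive, and the Hodge--Riemann relations give $\int_X\rho^2\ge0$, with equality only for $\rho=0$.

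Let $\mu_1,\dots,\mu_m$ be the eigenvalues of $\Phi$, with algebraic multiplicities. They are real by Lemma~\ref{lem:perron}, so $(\sum\mu_i)^2\le m\sum\mu_i^2$. Therefore
\[
\int_L\gamma=\tr(\Phi\Psi)=\frac12\Bigl(\sum\mu_i^2-\frac{(\sum\mu_i)^2}{m+2}\Bigr)\ge\frac{1}{m+2}\sum\mu_i^2,
\]
and we arrive at
\[
0=\int_X[L]^2=\int_L\gamma+\int_X\rho^2\ \ge\ \frac{1}{m+2}\sum\mu_i^2+\int_X\rho^2 .
\]
Hence $\rho=0$ and all $\mu_i$ vanish. It follows that $[L]=\gamma$, that $\Psi=\Phi/2$, and that $\Phi v=0$ for the eigenvector $v$ of Lemma~\ref{lem:perron}.

For $\alpha\in\cone$, the class $\Phi\alpha$ lies in $\cone$ and satisfies $q(\Phi\alpha,v)=q(\alpha,\Phi v)=0$. By \eqref{eq:lorentz} it is a multiple of $v$, and $q(v)=0$ because $\Phi\omega\ne0$. Since $\cone$ and $P$ span $H^2(X,\R)$, the image of $\Phi$ is $\R v$. Self-adjointness now gives $\Psi\alpha=c\,q(v,\alpha)v$ for a constant $c$, which is positive because $q(\Phi\omega,\omega)>0$. With $\ell=\sqrt c\,v$ we obtain
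\[
[L]=\gamma=\ell\cdot\sum_i\frac{q(\ell,e_i)}{q(e_i)}\,e_i=\ell^2 .
\]
Finally, $\Phi\ell=0$ gives $\int_L\ell\omega=\int_L\ell^2=0$. So $\ell|_L=0$ by the Hodge index theorem on the surface $L$.
\end{proof}

\section{Intersection numbers on the family of deformations}\label{sec:family}

We now work on the manifold $Y$ of Lemma~\ref{lem:family}. Fix a K\"ahler form $\kappa$ on $Y$ and a K\"ahler form $\eta$ on $B$ with $\int_B\eta^2=1$, and put
\[
h=\pi^*\eta,\qquad\lambda=\epsilon^*\ell,\qquad Q(x,y)=\int_Yxyh\kappa .
\]
The form $h$ is smooth and semipositive, $h^3=0$, and $h^2$ represents the class of the smooth fibre $\pi^{-1}(0)\cong L$. If $h$ vanishes on the smooth locus of a connected analytic subset of $Y$, then $\pi$ is constant on that subset. In particular, an effective two-dimensional cycle $Z$ with real coefficients satisfies
\begin{equation}\label{eq:finite}
\int_Zh\kappa\ge0,\quad\text{with equality only if $\pi(|Z|)$ is finite.}
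\end{equation}
We call a prime divisor $D\subset Y$ \emph{vertical} if $\pi(D)\ne B$.

\begin{prop}\label{prop:index}
In this situation the following hold.
\begin{enumerate}
\item For almost all $t\in V$, the set $\pi(\epsilon^{-1}(L_t))$ is finite.
\item Every vertical prime divisor $D$ satisfies $Q(h,D)=Q(\lambda,D)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Sard's theorem, almost every $t\in V$ is a regular value of $p\circ\epsilon\colon\epsilon^{-1}(U)\to V$. For such $t$, the preimage $Z=\epsilon^{-1}(L_t)$ is a smooth compact surface of class $\epsilon^*[L]$. By Theorem~\ref{thm:class},
\[
Q(\lambda,\lambda)=\int_Zh\kappa\ge0\qquad\text{and}\qquad Q(h,\lambda)=\int_{\pi^{-1}(0)}\lambda\kappa=0.
\]
So $\lambda$ lies in $h^\perp$, where $Q$ is negative semidefinite by Lemma~\ref{lem:index}. Hence $Q(\lambda,\lambda)=0$, and (i) follows from \eqref{eq:finite}.

By the Cauchy--Schwarz inequality, $\lambda$ is then $Q$-orthogonal to all of $h^\perp$. A vertical divisor misses the general fibre of $\pi$, so its class lies in $h^\perp$. This proves (ii).
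\end{proof}

\begin{cor}\label{cor:bimero}
The map $\epsilon$ is bimeromorphic, has connected fibres, and is an isomorphism over $U$.
\end{cor}

\begin{proof}
Take $t$ as in Proposition~\ref{prop:index}(i). There are only finitely many $b\ne t$ for which $|L_b|$ meets $L_t$, and none of these supports contains $L_t$, by Lemma~\ref{lem:family}(i). A point $x\in L_t$ lying on none of them satisfies $\epsilon^{-1}(x)\subset\pi^{-1}(V)$. By properness, the same inclusion holds for all points of $X$ near $x$. So $\epsilon$ has degree one by Lemma~\ref{lem:family}(ii).

Its fibres are connected by Zariski's main theorem. Each point of $\pi^{-1}(V)$ is isolated in its $\epsilon$-fibre, and hence is the whole fibre. Thus $\epsilon^{-1}(U)=\pi^{-1}(V)$.
\end{proof}

\section{The holomorphic fibration}\label{sec:fibration}

To obtain the main result, it remains to show that the meromorphic map $\pi\circ\epsilon^{-1}$ is defined everywhere.

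\begin{theo}\label{thm:main}
Every Lagrangian torus $L$ in a hyperk\"ahler fourfold $X$ is a fibre of a holomorphic Lagrangian fibration $f\colon X\to B$.
\end{theo}

We first introduce a divisor that detects the points of indeterminacy.

\begin{lem}\label{lem:E}
There is an effective $\R$-divisor $E$ on $Y$, possibly zero, with the following properties.
\begin{enumerate}
\item The components of $E$ are vertical, and $\dim\epsilon(|E|)\le2$.
\item Every fibre of $\epsilon$ is contained in $|E|$ or is mapped to a point by $\pi$.
\item The class of $h+E$ is a real multiple of $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the closed positive current $T=\epsilon_*h$, and let $\beta\in H^{1,1}(X,\R)$ be its class. Locally $T=dd^c\phi$ with $\phi$ plurisubharmonic. The currents $dd^c(\phi\circ\epsilon)$ glue to a closed positive current $\epsilon^*T$ of class $\epsilon^*\beta$, which equals $h$ outside the exceptional set of $\epsilon$. By the support theorem \cite[Ch.~III, \S2]{Dem}, a closed $(1,1)$-current of order zero supported on a hypersurface is a linear combination of its components. Hence
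\[
\epsilon^*T=h+E,\qquad E=\sum a_iE_i,
\]
with $\epsilon$-exceptional prime divisors $E_i$ and non-zero real numbers $a_i$. These numbers are positive, because $\epsilon^*T$ is positive and $h$ is smooth. The $E_i$ do not meet $\pi^{-1}(V)$, so (i) holds.

Let $z_i$ be a local equation of $E_i$. By the Poincar\'e--Lelong formula, $\phi\circ\epsilon$ is locally the sum of $\sum a_i\log|z_i|$ and a smooth function. If $\phi(x)=-\infty$, the fibre $\epsilon^{-1}(x)$ is therefore contained in $|E|$. Otherwise it is disjoint from $|E|$, and near it $\phi\circ\epsilon$ is a smooth potential of $h$. This potential is constant on the connected set $\epsilon^{-1}(x)$, so $\pi$ is constant there as well. This proves (ii).

By Corollary~\ref{cor:bimero} we have $T|_U=p^*\eta$, so $\beta|_L=0$. Theorem~\ref{thm:class} and \eqref{eq:fujiki} give
\[
0=\int_L\beta\omega=\int_X\ell^2\beta\omega=2q(\ell,\beta)q(\ell,\omega),
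\]
whence $q(\ell,\beta)=0$. On the other hand, $\sigma\wedge\bar\sigma$ is a positive $(2,2)$-form, so \eqref{eq:fujiki} and the projection formula give
\[
q(\beta)\,q(\sigma,\bar\sigma)=\int_X\beta^2\sigma\bar\sigma=\int_Yh^2\wedge\epsilon^*(\sigma\wedge\bar\sigma)+\int_Eh\wedge\epsilon^*(\sigma\wedge\bar\sigma)\ge0 .
\]
Thus $q(\beta)\ge0$. Now \eqref{eq:lorentz} shows that $\beta\in\R\ell$, which proves (iii).
\end{proof}

\begin{prop}\label{prop:finite}
The set $\pi(|E|)$ is finite.
\end{prop}

\begin{proof}
Let $D$ be a vertical prime divisor that is not a component of $E$. By Lemma~\ref{lem:E}(iii) and Proposition~\ref{prop:index}(ii), we have $Q(E,D)=0$. Applying \eqref{eq:finite} to the effective cycle $E\cdot D$, whose support is $|E|\cap D$, we find that
\begin{equation}\label{eq:ED}
\pi(|E|\cap D)\ \text{ is finite.}
\end{equation}

Suppose that $\pi(|E|)$ is infinite. As a proper analytic subset of $B$, it then contains an irreducible compact curve $\Gamma$. Let $A$ be the union of the finitely many prime divisors in $\pi^{-1}(\Gamma)$ that are not components of $E$. By \eqref{eq:ED} and the normality of $B$, all but finitely many $b\in\Gamma$ are smooth points of $B$ outside $\pi(|E|\cap A)$.

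Near such a point $b$, the curve $\Gamma$ is given by one equation, so $\pi^{-1}(b)\subset|E|\cup A$. This fibre is connected, meets $|E|$, and misses $|E|\cap A$. It is therefore contained in $|E|$, and so
\[
|L_b|=\epsilon(\pi^{-1}(b))\subset\epsilon(|E|).
\]
But $\epsilon(|E|)$ has dimension at most two, so it supports only finitely many effective two-dimensional cycles of volume $\int_L\omega^2$. This contradicts Lemma~\ref{lem:family}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The fibres of $\epsilon$ are connected, so Lemma~\ref{lem:E}(ii) and Proposition~\ref{prop:finite} show that $\pi$ is constant on each of them. Since $\epsilon$ is proper and surjective, $\pi=f\circ\epsilon$ for a continuous surjection $f\colon X\to B$. This map is holomorphic where $\epsilon^{-1}$ is, and hence everywhere by Riemann's extension theorem.

By Lemma~\ref{lem:family}(iii), every fibre $f^{-1}(b)=|L_b|$ is connected and of pure dimension two. The integral of $\sigma\wedge\bar\sigma$ over an irreducible surface is non-negative, and vanishes only if the surface is Lagrangian. As $\int_{L_b}\sigma\bar\sigma=\int_L\sigma\bar\sigma=0$, all components of $f^{-1}(b)$ are Lagrangian. So $f$ is a Lagrangian fibration. Over $V$ it coincides with $p\colon U\to V$, and $L$ is its smooth fibre over $0$.
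\end{proof}

\end{document}
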